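\documentclass[oneside,a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\newcommand{\cok}{\operatorname{cok}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\large\textbf{JOINT DISTRIBUTION OF THE COKERNELS OF VERY SPARSE RANDOM $p$-ADIC MATRICES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

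\begin{abstract}
Let $p$ be a prime and $P(t)\in\Z_p[t]$ be a nonconstant monic polynomial with $p\nmid P(0)$. Let $A_n$ be an $n\times n$ matrix over $\Z_p$ with i.i.d.\ entries whose most likely residue modulo $p$ has probability $1-\alpha_n$. We prove that $\cok(P(A_n))$ has the same limiting distribution as in the Haar model if and only if $n\alpha_n\to\infty$. Thus Lee's theorem on the independence of cokernels holds far below the previously known range $n\alpha_n-\log n\to\infty$. For $(0,1)$-matrices, the largest irreducible diagonal block has the Haar limit if and only if $n^{1/3}(n\alpha_n-1)\to\infty$. We also determine the limit for the whole $(0,1)$-matrix when $n\alpha_n\to c>1$.
\end{abstract}

\section{Introduction}

Fix a prime $p$. Friedman and Washington \cite{FW89} showed that the cokernel of a Haar-random matrix in $\M_n(\Z_p)$ converges in distribution to the measure of Cohen and Lenstra \cite{CL84}. Cheong and Huang \cite{CH21} predicted that the cokernels of several polynomials in the same matrix become independent. After Cheong and Kaplan \cite{CK22} treated polynomials of degree at most $2$, Lee proved the general case.

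\begin{proposition}\label{lee}
(\cite[Theorem 1.2]{Lee22}) Suppose that $P_1,\dots,P_l\in\Z_p[t]$ are monic and reduce to distinct irreducible polynomials modulo $p$. If $A_n\in\M_n(\Z_p)$ is Haar-random, then for all finite modules $H_j$ over $R_j:=\Z_p[t]/(P_j)$,
\begin{equation}\label{eqlee}
\lim_{n\to\infty}\Prob\begin{pmatrix}\cok(P_j(A_n))\cong H_j\\ \text{for }1\le j\le l\end{pmatrix}
=\prod_{j=1}^l\left(\frac1{|\Aut_{R_j}(H_j)|}\prod_{i=1}^\infty(1-p^{-i\deg P_j})\right).
\end{equation}
\end{proposition}

Let $P\in\Z_p[t]$ be monic and nonconstant. We call a sequence $(A_n)$ of random square matrices over $\Z_p$ \emph{$P$-universal} if, for every $k\ge1$, the $\Z_p[t]$-module $\cok(P(A_n))\otimes\Z/p^k$ has the same limiting distribution as for Haar-random matrices. For $P=P_1\cdots P_l$ this is equivalent to (\ref{eqlee}). Indeed, $\cok(P(A))\cong\prod_j\cok(P_j(A))$, a cokernel killed by $p^{k-1}$ is recognized modulo $p^k$, and the right side of (\ref{eqlee}) has total mass $1$.

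A random element of $\Z_p$ is \emph{$\alpha$-balanced} if each residue class modulo $p$ has probability at most $1-\alpha$. For independent $\alpha$-balanced entries with $\alpha$ fixed, universality is due to Wood \cite{Woo19} for $P=t$ and to Cheong and Yu \cite{CY23} for every $P$. For $P=t$, sparse entries were treated in \cite{NW22}, and the range $\alpha_n\ge(1+\varepsilon)\log n/n$ was reached in \cite{Lee25} over $\F_p$ and in \cite{JLY26} over $\Z_p$. The strongest result known to us is the following theorem of Shen.

\begin{proposition}\label{shen}
(\cite[Theorem 1.4]{She26b}) If $A_n\in\M_n(\Z_p)$ has independent $\alpha_n$-balanced entries and $n\alpha_n-\log n\to\infty$, then $(A_n)$ is $P$-universal for every $P$.
\end{proposition}

Our first main theorem shows that for identically distributed entries, the logarithm is caused only by the factor $t$ of $P$ modulo $p$.

\begin{theorem}\label{thmA}
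(Theorem \ref{main1}) Suppose that $p\nmid P(0)$. Let the entries of $A_n\in\M_n(\Z_p)$ be independent copies of an arbitrary random element $\xi_n\in\Z_p$, and put $\alpha_n:=1-\max_{a}\Prob(\xi_n\equiv a \bmod p)$. Then
$$(A_n)\text{ is $P$-universal}\iff n\alpha_n\to\infty.$$
In particular, if no $P_j$ reduces to $t$, then (\ref{eqlee}) holds for all $H_1,\dots,H_l$ if and only if $n\alpha_n\to\infty$.
\end{theorem}

Neither hypothesis can be dropped. For $P=t$, zero rows show that Proposition \ref{shen} is sharp \cite[Example 1.5]{She26b}. Without identical distribution, there are counterexamples with $n\alpha_n=(\log n)/d$ for each irreducible polynomial of degree $d$ \cite[Section 1.3]{She26a}. Shen found the same threshold $n\alpha_n\to\infty$ for unit roots of random polynomials \cite[Theorem 1.6]{She26b}.

When $n\alpha_n$ is bounded, short cycles in the digraph of $A_n$ destroy universality. Our second main theorem removes this obstruction and reaches the critical window of the random digraph. Digraphs may have loops but no multiple edges. Let $D(n,\alpha)$ be the digraph whose adjacency matrix has i.i.d.\ entries equal to $1$ with probability $\alpha$ and to $0$ otherwise. Its strong components correspond to the irreducible diagonal blocks of this matrix.

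\begin{theorem}\label{thmB}
(Theorem \ref{main2}) Suppose that $p\nmid P(0)$ and $0<\alpha_n\le1/2$. The adjacency matrix of the largest strong component of $D(n,\alpha_n)$ is $P$-universal if and only if
$$n^{1/3}(n\alpha_n-1)\to\infty.$$
\end{theorem}

For $P=t-1$, this says that the $p$-part of the Bowen--Franks group of the giant strong component follows the Cohen--Lenstra law throughout the supercritical phase. See \cite{JK23} for earlier work on such groups for random graphs. The third theorem describes how the short cycles interact with the giant component.

\begin{theorem}\label{thmC}
Suppose that $p\nmid P(0)$ and $n\alpha_n\to c\in(1,\infty)$, and let $A_n$ be the adjacency matrix of $D(n,\alpha_n)$. Define $\rho\in(0,1)$ by $\rho=e^{c(\rho-1)}$, so that $c\rho<1$. Let $D_0,D_1,D_2$ be diagonal matrices over $R:=(\Z/p^k)[t]/(P)$ formed by taking, for each $\ell\ge1$, a Poisson number of entries $t^\ell-1$. These numbers are independent, with mean $(c\rho^2)^\ell/\ell$ for $D_0$ and mean $((c\rho)^\ell-(c\rho^2)^\ell)/\ell$ for each of $D_1,D_2$. Then $\cok(P(A_n))\otimes\Z/p^k$ converges in distribution, and its limit is the limit as $K\to\infty$ of
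\begin{equation}\label{eqlimit}
\cok(D_0)\oplus\cok\begin{pmatrix}D_1&*&*\\O&Z_K&*\\O&O&D_2\end{pmatrix},
\end{equation}
where $Z_K\in\M_K(R)$ and the blocks $*$ are independent and uniform. In particular,
$$\lim_{n\to\infty}\Prob(A_n-I\in\GL_n(\Z_p))=\frac{(1-c\rho)^2}{1-c\rho^2}\prod_{i=1}^\infty(1-p^{-i}).$$
\end{theorem}

As in \cite{Lee22}, we replace $P(A)$ by $A-tI$ and reduce it to a uniform matrix over a quotient of $\Z_p[t]$. We do this in Section \ref{Sec2} by deleting and resampling a bounded number of columns, so no asymptotics of moments are needed. This step is related to the column exposure of \cite{Map13,NW22} and to the pinning operation of \cite{CEGHR20}. Section \ref{Sec3} proves Theorem \ref{thmA}. Section \ref{Sec4} proves universality for uniform strongly connected digraphs. There we group vectors by their empirical distribution in a configuration model, as Huang \cite{Hua21} and M\'esz\'aros \cite{Mes20} did for regular graphs. Section \ref{Sec5} deduces Theorems \ref{thmB} and \ref{thmC}.

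\section{Reduction to a uniform matrix}\label{Sec2}

From now on $p\nmid P(0)$. Fix $k\ge1$ and put $R:=(\Z/p^k)[t]/(P)$. We use the following notation.
\begin{itemize}
\item The element $t$ is a unit of $R$. A residue field of $R$ is written $\kappa=\F_p(\lambda)$, where $\lambda\ne0$ is the image of $t$, and $q:=|\kappa|$.
\item $Z_K$ is a uniform matrix in $\M_K(R)$, and $U_G$ is the uniform measure on a finite set $G$.
\item $|f|$ is the number of nonzero entries of a vector $f$.
\item $X^J$ is the matrix $X$ with the columns in $J$ deleted.
\item ``Whp'' means with probability tending to $1$, and $O_P(1)$ means bounded in probability. Distances between measures are in total variation.
\end{itemize}
The cokernel of $A-tI$ over $\Z_p[t]$ is $\Z_p^n$ with $t$ acting by $A$. Hence $\cok(P(A))\otimes\Z/p^k\cong\cok(X)$ for $X:=A-tI\in\M_n(R)$. A homomorphism from $\cok(X^J)$ to an $R$-module $G$ is a vector $f\in G^n$ satisfying
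\begin{equation}\label{eqhom}
\sum_iA_{ij}f_i=tf_j
\end{equation}
for all $j\notin J$. It is surjective when the entries of $f$ generate $G$.

\begin{lemma}\label{reduce}
Let $X=X_n$ be random square matrices over $R$. Suppose that for each fixed $K$ there are a random $K$-tuple $J$ of distinct column indices and a $\sigma$-algebra $\cF$ determining $J$ and $X^J$, with the following properties.
\begin{enumerate}
\item[(H1)] For each residue field $\kappa$,
$$\lim_{K\to\infty}\limsup_{n\to\infty}\Prob\big(\ker(X\otimes\kappa)\ne0\text{ and all its vectors vanish on }J\big)=0.$$
\item[(H2)] For each $K$ and each finite $R$-module $G$, whp the following holds uniformly over all surjections $\cok(X^J)\to G$: given $\cF$, the joint law of the images of the $K$ deleted columns is within $o(1)$ of $U_{G^K}$.
\end{enumerate}
Then the law of $\cok(Z_K)$ converges as $K\to\infty$ to a probability measure $\mu_R$, and the law of $\cok(X_n)$ converges to $\mu_R$. Moreover, $\lim_K\limsup_n\Prob(X^J\text{ is not split injective})=0$.
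\end{lemma}

\begin{proof}
Suppose that the columns of $X^J\otimes\kappa$ are dependent. Choose an $\cF$-measurable surjection $\cok(X^J)\to\kappa^K$. By (H2), whp the deleted columns have independent images with conditional probability at least $\prod_{i\ge1}(1-2^{-i})-o(1)>1/4$. When they do, the event in (H1) occurs. So the probability that $X^J\otimes\kappa$ has dependent columns is at most four times the probability in (H1), plus $o(1)$. Since $R$ is a finite product of local rings, this proves the last assertion.

If $X^J$ is split injective, then $\cok(X^J)\cong R^K$. Applying (H2) to such an isomorphism shows that the distance between the laws of $\cok(X_n)$ and $\cok(Z_K)$ tends to $0$ when we take $\limsup_n$ and then let $K\to\infty$. Thus the laws of $\cok(Z_K)$ form a Cauchy sequence, and both convergence statements follow.
\end{proof}

Section \ref{Sec3} verifies (H1) and (H2) for a class containing the Haar-random matrices. Therefore $P$-universality means convergence to $\mu_R$ for every $k$. A large uniform square matrix over $\F_q$ has corank $h$ with limiting probability $q^{-h^2}\prod_{i>h}(1-q^{-i})\prod_{i\le h}(1-q^{-i})^{-1}$. It follows that every $P$-universal sequence satisfies
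\begin{equation}\label{eqtail}
0<\lim_{n\to\infty}\Prob(\dim_\kappa\ker(A_n-\lambda I)\ge h)\le Cq^{-h^2}\qquad(h\ge1)
\end{equation}
with $C$ absolute. Both of our necessity statements will follow from (\ref{eqtail}).

\section{Matrices with identically distributed entries}\label{Sec3}

Let $A=A_n$ and $\alpha=\alpha_n$ be as in Theorem \ref{thmA}. Our goal here is the following.

\begin{theorem}\label{main1}
The sequence $(A_n)$ is $P$-universal if and only if $n\alpha\to\infty$.
\end{theorem}

Let $a\in\F_p$ be a most likely residue of $\xi_n$, and define $B\in\M_n(\F_p)$ by $B_{ij}=A_{ij}-a$. Its entries are i.i.d.\ and nonzero with probability $\alpha$. We will use the estimate \cite[Lemma 2.2]{Woo19}
\begin{equation}\label{eqfourier}
|\mathbb E\,\zeta^{\xi_n}|\le\exp(-\alpha/p^{2k})\qquad(\zeta^{p^k}=1,\ \zeta\ne1).
\end{equation}

\subsection{Some lemmas}

Assume that $n\alpha\to\infty$. Fix $K\ge0$, and let $J$ be a uniform $K$-subset of $\{1,\dots,n\}$ independent of $A$.

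\begin{lemma}\label{iidsparse}
There is $\delta>0$, independent of $K$, such that for each residue field $\kappa$, whp no $f\in\kappa^n$ with $0<|f|\le\delta n$ satisfies (\ref{eqhom}) for all $j\notin J$.
\end{lemma}

\begin{proof}
Fix $f$ with $|f|=s\le n/2$. The $j$-th equation is $(fB)_j=g_j$, where $g_j:=\lambda f_j-a\sum_if_i$. Different equations involve independent columns.

Suppose first that $s\alpha>1/10$. Then each equation has probability at most $24/25$. If $\alpha>1/20$, this follows by conditioning on all but one of the relevant entries. Otherwise, condition on all but $s'$ of them, where $1/20\le s'\alpha\le1/10$. The remaining sum is nonzero with probability between $s'\alpha(1-s'\alpha)\ge1/25$ and $1/10$, which gives the claim. So these vectors contribute at most $(24/25)^{n-K}\sum_{s\le\delta n}\binom nsq^s$, which is $o(1)$ for small $\delta$.

Now suppose that $s\alpha\le1/10$, and put $\theta=e^{-0.9s\alpha}$. An equation with $g_j=0$ fails if exactly one relevant entry of $B$ is nonzero, so it has probability at most $\theta$. An equation with $g_j\neq0$ has probability at most $s\alpha\le2s\alpha\theta\le\theta$. Since $\lambda\ne0$, either $|g|=s$ or $|g|\ge n-s$. Choose a set $T$ of $s$ indices with $g_j\ne0$. A given $i$-subset of $T$ lies in $J$ with probability at most $(K/n)^i$. Hence, for large $n$, the equations outside $J$ hold with probability at most
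$$\theta^{n-K}\,\mathbb E(2s\alpha)^{s-|T\cap J|}\le\theta^{n-K}(2s\alpha+K/n)^s\le e^K(3s\alpha)^se^{-0.9sn\alpha}.$$
There are at most $(eqn/s)^s$ choices of $f$, and $\sum_{s\ge1}(3eq\,n\alpha\,e^{-0.9n\alpha})^s=o(1)$.
\end{proof}

The next lemma passes from quotient modules to quotient groups.

\begin{lemma}\label{iidcode}
For each finite $R$-module $G$ there is $\delta'>0$ such that whp the following holds. If $f\in G^n$ generates $G$ and satisfies (\ref{eqhom}) outside $J$, then each nonzero additive homomorphism $\chi:G\to\F_p$ is nonzero on at least $\delta'n$ entries of $f$.
\end{lemma}

\begin{proof}
We may assume $G\ne0$. Let $V=\Hom_\Z(G,\F_p)$ with $(t\chi)(g)=\chi(tg)$, and let $d=\dim V$. Put $u_\chi=(\chi(f_i))_i$, so that
\begin{equation}\label{equ}
(u_\chi A)_j=(u_{t\chi})_j\qquad(j\notin J).
\end{equation}
Choose $0<\delta_0\le\delta$ with $\sum_{s\le\delta_0n}\binom nsp^{ds}\le(3/2)^n$. Put $\delta_i=\delta_0(2d)^{-i}$ and $\delta'=\delta_d$. Let $V_i$ be the span of those $\chi$ with $|u_\chi|\le\delta_in$.

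If the conclusion fails for $f$, then $V_0\supseteq\dots\supseteq V_d\ne0$, so $V_i=V_{i+1}=:W$ for some $i<d$. The vectors $u_\chi$ with $\chi\in W$ have joint support $S$ of size at most $d\delta_{i+1}n=\delta_in/2$. For $\chi\notin W$, the vector $u_\chi$ therefore has at least $\delta'n$ nonzero entries outside $S$.

If $tW\subseteq W$, then $G/W^\perp$ is a nonzero $R$-module. The image of $f$ in a simple quotient of it is nonzero and supported in $S$. Lemma \ref{iidsparse} excludes this whp.

Otherwise there is $\chi_0\in W$ with $t\chi_0\notin W$. We take a union bound over the $O((3/2)^n)$ choices of $W$, $\chi_0$ and $(u_\chi)_{\chi\in W}$. Fix them and condition on the rows of $A$ indexed by $S$. Then (\ref{equ}) determines $u_{t\chi_0}$ outside $J$. With $d'=d-\dim W$, at most $p^{(d'-1)n+K}$ choices remain for the linear map $\chi\mapsto u_\chi$. For each choice with the support property above and each $j\notin J$, the equations (\ref{equ}) for $\chi$ in a complement of $W$ hold with probability $p^{-d'}+o(1)$. This follows from Fourier inversion and (\ref{eqfourier}), applied to the rows outside $S$. The total probability is
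$$O\big((3/2)^n\,p^{(d'-1)n+K}(p^{-d'}+o(1))^{n-K}\big)=o(1).\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Suppose that $n\alpha\to\infty$, and let $\cF$ be generated by $J$ and the columns outside $J$. By Lemma \ref{iidsparse} for $A^T$ with $K=0$, whp every nonzero vector in $\ker(X\otimes\kappa)$ has more than $\delta n$ nonzero entries. So the probability in (H1) is at most $(1-\delta)^K+o(1)$.

Every nontrivial character of $G$ has a power of order $p$. By Lemma \ref{iidcode} and (\ref{eqfourier}), whp each nontrivial Fourier coefficient of the conditional law of $\sum_iA_{ij}f_i-tf_j$ is at most $\exp(-\delta'n\alpha/p^{2k})$ in absolute value, for all $j\in J$ and all surjections $f$. The deleted columns are independent, so (H2) holds. Lemma \ref{reduce} now gives universality.

Conversely, suppose that $n\alpha\to c<\infty$ along a subsequence. The coranks of $A-\lambda I$ and $B-\lambda I$ over $\kappa$ differ by at most $1$. If $c=0$, the digraph of nonzero entries of $B$ has at most $\sum_{\ell\ge1}(n\alpha)^\ell=o(1)$ cycles in expectation. Then $B$ is nilpotent whp, contradicting (\ref{eqtail}) for $h=2$.

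If $c>0$, pass to a subsequence on which $n\Prob(B_{11}=b)\to c'>0$ for some $b\in\F_p^\times$. Put $\ell=2(q-1)$, and count the isolated directed $\ell$-cycles whose entries all equal $b$. The $j$-th factorial moment of this count tends to $((c')^\ell e^{-2c\ell}/\ell)^j$, so it is asymptotically Poisson with positive mean. Each such cycle gives a direct summand of $B$ with eigenvalue $\lambda$, because $\lambda^\ell=b^\ell=1$. Hence the limit in (\ref{eqtail}) would be at least $e^{-O(h\log h)}$, which is impossible for large $h$. $\square$

\section{Random strongly connected digraphs}\label{Sec4}

The following theorem is the main ingredient of Theorems \ref{thmB} and \ref{thmC}.

\begin{theorem}\label{strong}
Suppose that $r\to\infty$ and $r=O(N)$. Let $\Gamma$ be uniform among the strongly connected digraphs on $N$ labelled vertices with $M=N+r$ edges. Then the adjacency matrix of $\Gamma$ is $P$-universal.
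\end{theorem}

\subsection{A configuration model}\label{Sub41}

Write $d_v^-$ and $d_v^+$ for the in- and out-degree of $v$, and call $v$ a \emph{branch vertex} if $(d_v^-,d_v^+)\ne(1,1)$. The edges of $\Gamma$ split into directed paths whose ends are branch vertices and whose interior vertices are not. We call these paths \emph{arcs}. The branch vertices and arcs form a multidigraph, the \emph{skeleton}. It has at most $2r$ vertices, so the number $m$ of arcs satisfies $r\le m\le3r$.

Let $\mathcal I$ and $\mathcal O$ be the sets of incoming and outgoing half-edges at branch vertices, and let $v(o)$ be the vertex of $o\in\mathcal O$. We identify an arc with its last half-edge $i\in\mathcal I$. Its first half-edge is $\pi(i)\in\mathcal O$, and its length is $L_{\pi(i)}$.

We compare $\Gamma$ with a configuration model of the kind used by P\'erez-Gim\'enez and Wormald \cite{PGW13}. Define $z\asymp r/N$ by $ze^z/(e^z-1)=M/N$. Their asymptotic formula \cite[Theorem 1.1]{PGW13} shows that in our range the number of possible $\Gamma$ is
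\begin{equation}\label{eqPGW}
\Theta\big((M-1)!\,(e^z-1)^{2N}z^{-2M}\big).
\end{equation}
Let $Y_1,\dots,Y_N$ be independent Poisson variables of parameter $z$ conditioned to be positive. The local limit theorem gives $\Prob(\sum Y_v=M)\asymp r^{-1/2}$ (see \cite{PW03}). The number of surjections $\{1,\dots,M\}\to\{1,\dots,N\}$ is $M!(e^z-1)^Nz^{-M}\Prob(\sum Y_v=M)$.

Choose the tails and the heads of $M$ labelled edges by two independent uniform surjections. Each possible $\Gamma$ arises $M!$ times. By (\ref{eqPGW}), the result is strongly connected without multiple edges with probability $\Theta(r/M)$.

Given the degrees, the half-edges are matched uniformly. A matching in which no component is a cycle is specified by a bijection $\pi:\mathcal I\to\mathcal O$, a composition $(L_o)$ of $M$ into $m$ positive parts, and an ordering of the $M-m$ other vertices. Such matchings have proportion
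\begin{equation}\label{eqnocycle}
m!\binom{M-1}{m-1}(M-m)!\Big/M!=\frac mM\le\frac{3r}M.
\end{equation}
Consequently, the probability of any event for $\Gamma$ is at most a constant times its probability in the following \emph{auxiliary model}. The two degree sequences are independent copies of $(Y_v)$ conditioned on having sum $M$. Given these, the composition $(L_o)$ and the bijection $\pi$ are independent and uniform.

\begin{lemma}\label{regular}
There is $c_0>0$ such that the following hold whp in the auxiliary model. Sums are over branch vertices.
\begin{enumerate}
\item[(a)] $\sum_v(d_v^-+d_v^+)^j=O_j(m)$ for each fixed $j$, and at least $c_0m$ vertices have $d_v^+\ge2$.
\item[(b)] For $d=1$ and for $d=2$, at least $c_0m$ elements $o\in\mathcal O$ satisfy $d^-_{v(o)}=d$ and $t^{L_o}=t$.
\item[(c)] $\sum_v\big(\sum_{v(o)=v}L_o\big)^2\le M^2m^{-1/2}$.
\end{enumerate}
Moreover, $\sum_oL_o^2=O_P(M^2/m)$.
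\end{lemma}

\begin{proof}
Before conditioning, $\sum_{v=1}^N(Y_v-1)^j$ has mean and variance $O_j(r)$ for $j\ge1$. It is thus $O_j(r)$ except with probability $O_j(1/r)$, and conditioning costs a factor $O(\sqrt r)$. The numbers of vertices of degrees $(1,2)$ and $(2,1)$ are binomial with means $\Theta(r)$ before conditioning, so Chernoff's bound makes them $\Theta(r)$ whp afterwards. This proves (a).

For (b), group into pairs the $\Theta(m)$ elements $o$ with $d^-_{v(o)}=d$. Given the sum of the lengths in each pair, the first lengths are independent and uniform on intervals starting at $1$. Each satisfies $t^{L_o}=t$ with probability at least $1/|R^\times|$, and (b) follows after decreasing $c_0$. Finally, given the degrees, $\mathbb E L_o^2\le2(M/m)^2$. The remaining assertions follow from (a) and Markov's inequality.
\end{proof}

\subsection{Some lemmas}

In the probability estimates below we work in the auxiliary model, with degrees and lengths fixed and satisfying (a)--(c). Fix $K\ge0$, and let $E\subset\mathcal I$ be a uniform $K$-set of arcs independent of $\pi$.

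\begin{lemma}\label{local}
For fixed $s$, whp every connected subgraph of the skeleton with $a$ vertices and $b\le s$ arcs, of which $j$ lie in $E$, satisfies $b+j\le a$. In particular, whp the $2K$ ends of the arcs in $E$ are distinct.
\end{lemma}

\begin{proof}
Consider one of the finitely many shapes. By Lemma \ref{regular}(a), its vertices and half-edges can be chosen in $O(m^a)$ ways. Each choice occurs with probability $O(m^{-b-j})$.
\end{proof}

Let $G$ be a finite $R$-module, or the monoid $\B=\{0,1\}$ with $1+1=1$ and with $t$ acting trivially. For $x\in G^{\mathcal I}$, let $\sigma_v(x)$ be the sum of the $x_i$ over the incoming half-edges at $v$, and put
$$\Psi(x)_o:=t^{-L_o}\sigma_{v(o)}(x),\qquad x^*:=\Psi(x)\circ\pi.$$
We call $x$ an \emph{$E$-solution} if $x$ and $x^*$ agree outside $E$. When $G$ is a module and $E=\emptyset$, these correspond to the solutions $f$ of (\ref{eqhom}) on $\Gamma$: here $x_i$ is the value of $f$ at the penultimate vertex of the arc $i$.

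The \emph{type} of a vector is the empirical distribution of its entries. Given $x^*$, there are at most $|G|^K$ candidates for $x$. For each candidate, $\Psi(x)\circ\pi$ is uniform among the vectors of its type. Hence for every $\mathcal S\subseteq G^{\mathcal I}$,
\begin{equation}\label{eqcount}
\Prob(x^*\in\mathcal S\text{ for some $E$-solution }x)\le|G|^K\sum_{\nu}\frac{\#\{y\in\mathcal S\text{ of type }\nu\}}{\#\{y\in G^{\mathcal I}\text{ of type }\nu\}}.
\end{equation}

\begin{lemma}\label{nosparse}
There is $\delta>0$ such that whp $\Gamma$ has no $E$-solution with $0<|x|\le\delta m$.
\end{lemma}

\begin{proof}
We first exclude supports of bounded size. Take a connected component $C$ of the support of $x$, with $a$ vertices and $b$ arcs, of which $j$ lie in $E$. A vertex of $C$ receiving no arc of $C$ has $\sigma_v(x)=0$, so it is the tail of an arc of $C\cap E$. Thus $a\le b+j$, and Lemma \ref{local} forces equality. It follows that no vertex receives two arcs of $C$, and that the tails of arcs of $C\cap E$ receive none. By the same lemma, no other arc of $E$ touches $C$.

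So if $v$ receives an arc of $C$, then $\sigma_v(x)\ne0$ and no arc leaving $v$ lies in $E$. All arcs leaving $v$ therefore belong to $C$. These vertices $v$ form a nonempty bounded set closed under outgoing arcs. This contradicts strong connectivity, since the skeleton has at least $c_0m$ vertices.

For $T\subseteq\mathcal I$, let $Y(T)$ be the sum of $\min(d_v^+,2)$ over the vertices with exactly one half-edge in $T$. If $x$ is an $E$-solution and $T$ is the support of $x^*$, then all but at most $K$ of these vertices have $\sigma_v(x)\ne0$. Hence
\begin{equation}\label{eqY}
Y(T)\le|\Psi(x)|+2K=|T|+2K.
\end{equation}
Now draw a uniform $s$-set $T$ one element at a time, where $s\le2\delta m$. Let $Y'$ count the draws at vertices with $d_v^+\ge2$, and let $Y''$ count the draws at previously visited vertices. Then $Y(T)\ge s+Y'-4Y''$.

For small $\delta$, each draw contributes to $Y'$ with conditional probability at least $c_0/2$. It contributes to $Y''$ with conditional probability at most
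$$\frac{\big(s\sum_v(d_v^-)^2\big)^{1/2}}{m-s}=O(\sqrt\delta)\le\frac{c_0}{64}.$$
By Azuma's inequality, $Y'\ge c_0s/4$ and $Y''\le c_0s/32$ except with probability $2e^{-c_1s}$, where $c_1>0$ is constant. In that case (\ref{eqY}) fails for $s>16K/c_0$. By (\ref{eqcount}), for large $s_0$ the probability of an $E$-solution with $s_0\le|x^*|\le2\delta m$ is at most
$$2|G|^K\sum_{s\ge s_0}(s+1)^{|G|}e^{-c_1s}.$$
This tends to $0$ as $s_0\to\infty$, and $|x|$ differs from $|x^*|$ by at most $K$.
\end{proof}

A \emph{weighting} is a probability measure $(w_{v,u})$ on pairs consisting of a branch vertex $v$ and a power $u$ of $t$, which depends only on the degrees and lengths and satisfies $\sum_v(\sum_uw_{v,u})^2=O(m^{-1/2})$. Let $\mu_w(x)$ be the law of $u\sigma_v(x)$ when $(v,u)$ has law $w$.

\begin{lemma}\label{equi}
Fix $G$ and a weighting $w$. Whp the following hold for $\Gamma$, uniformly in $x$.
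\begin{enumerate}
\item[(i)] If $G$ is a module, then $\mu_w(x)=U_G+o(1)$ for every $E$-solution $x$ generating $G$.
\item[(ii)] If $G=\B$, then $|x|=(1-o(1))m$ for every nonzero $E$-solution $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Phi_w(\nu)=\sum_{v,u}w_{v,u}\,u_*(\nu^{*d_v^-})$, where $\nu^{*d}$ is a convolution power. If $y$ has i.i.d.\ entries of law $\nu$, then $\mu_w(y)$ has mean $\Phi_w(\nu)$, and the $\sigma_v(y)$ are independent. By Hoeffding's inequality, a deviation larger than $m^{-1/8}$ has probability $e^{-\Omega(m^{1/4})}$. There are at most $(m+1)^{|G|}$ types $\nu$, and for each of them $y$ has type $\nu$ with probability at least $(m+1)^{-|G|}$. Also $\mu_w(x)=\mu_w(x^*)+O(m^{-1/4})$ for every $E$-solution. So (\ref{eqcount}) shows that whp all $E$-solutions satisfy
\begin{equation}\label{eqPhi}
\mu_w(x)=\Phi_w(\nu)+o(1),\qquad\nu:=\text{the type of }x^*.
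\end{equation}
We also apply this to the weighting $w^0$ which gives mass $1/m$ to $(v(o),t^{-L_o})$ for each $o\in\mathcal O$. Since $\mu_{w^0}(x)=\nu$, we obtain $\nu=\Phi_{w^0}(\nu)+o(1)$.

Take any sequence of instances satisfying these estimates and the conclusions of Lemma \ref{nosparse}, together with solutions as in (i) or (ii). Pass to a subsequence on which $\nu\to\nu_\infty$ and the empirical law of $(t^{-L_o},d^-_{v(o)})$ converges to a probability measure $\beta$. This is possible by Lemma \ref{regular}(a). Then
\begin{equation}\label{eqfixed}
\nu_\infty=\sum_{u,d}\beta(u,d)\,u_*(\nu_\infty^{*d}),
\end{equation}
and $\beta(t^{-1},1),\beta(t^{-1},2)>0$ by Lemma \ref{regular}(b).

If $G=\B$, evaluation at $0$ gives $\nu_\infty(0)\in\{0,1\}$. Lemma \ref{nosparse} excludes the value $1$, which proves (ii).

If $G$ is a module, each measure $u_*(\nu_\infty^{*d})$ has $\ell^2$-norm at most that of $\nu_\infty$. By strict convexity, each one that occurs in (\ref{eqfixed}) with positive weight equals $\nu_\infty$. Thus $\nu_\infty$ is $t$-invariant and $\nu_\infty*\nu_\infty=\nu_\infty$, so $\nu_\infty=U_H$ for a submodule $H$. If $H\ne G$, the image of $x$ in a simple quotient of $G/H$ is a nonzero $E$-solution with support $o(m)$, contrary to Lemma \ref{nosparse}. Hence $\nu\to U_G$. Convolution and automorphisms do not increase the distance to $U_G$, so (\ref{eqPhi}) gives (i).
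\end{proof}

\subsection{Removing ears}

An \emph{ear} is an arc whose tail has out-degree at least $2$ and whose head has in-degree at least $2$. Let $W$ be a set of vertices of out-degree at least $2$ such that every arc from $W$ to a vertex of in-degree $1$ ends in $W$. There are at most $|W|$ such arcs, so
\begin{equation}\label{eqears}
\#\{\text{ears with tail in }W\}\ge\sum_{v\in W}(d_v^+-1).
\end{equation}
Taking all vertices of out-degree at least $2$, we see that the number $\eta(\Gamma)$ of ears satisfies $r\le\eta(\Gamma)\le m\le3r$.

Choose a uniform ordered $K$-tuple of distinct ears. Its law has bounded density with respect to that of a uniform tuple of arcs, so Lemmas \ref{local}--\ref{equi} apply to it. They also apply after reversing all edges, since reversal preserves the law of $\Gamma$ and the notion of an ear.

Let the $h$-th ear have tail $a_h$, head $b_h$ and second vertex $c_h$; thus $c_h=b_h$ if it has length $1$. Let $\Gamma_0$ be obtained by deleting the edges and interior vertices of the chosen ears. Let $\mathcal G$ be the event that their $2K$ ends are distinct and $\Gamma_0$ is strongly connected. On $\mathcal G$, put $J=(c_1,\dots,c_K)$. Let $\cF$ record whether $\mathcal G$ holds and, if it does, $\Gamma_0$ and the vertex sequences of the chosen ears \emph{without their tails}. If $\mathcal G$ fails, let $J$ be arbitrary and let $\cF$ record everything.

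\begin{lemma}\label{resample}
Whp $\mathcal G$ holds and, given $\cF$, the law of $(a_1,\dots,a_K)$ is within $o(1)$ of the uniform law on $V(\Gamma)^K$.
\end{lemma}

\begin{proof}
Let $E$ be the set of chosen ears. Their ends are distinct whp, and then all in- and out-degrees of $\Gamma_0$ are positive. If $\Gamma_0$ is not strongly connected, it has a sink strong component and a different source strong component. Each is a nonempty union of arcs, and one has at most $m/2$ arcs. After reversing if necessary, we may assume it is the sink. The indicator of its arcs is then a nonzero $E$-solution over $\B$, which Lemma \ref{equi}(ii) excludes whp.

Given $\cF$ on $\mathcal G$, the possible tails are exactly the tuples of distinct vertices of $\Gamma_0$ which avoid the heads and create no multiple edge. By Lemma \ref{regular}, whp $\Gamma_0$ has $N-o(N)$ vertices and maximum degree $o(N)$. So these tuples have proportion $1-o(1)$ in $V(\Gamma)^K$. The probability of each is proportional to $1/(\eta(\eta-1)\cdots(\eta-K+1))$, where $\eta$ counts the ears of the resulting digraph.

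Attaching a path splits at most two old arcs. It changes the status of another arc only if that arc is the unique one leaving the tail of the path or the unique one entering its head. Hence $\eta$ varies by $O(K)$ over all tuples. As $\eta\ge r\to\infty$, their probabilities agree up to a factor $1+o(1)$.
\end{proof}

\begin{proposition}\label{vertex}
Let $J'$ be a fixed number of independent uniform vertices of $\Gamma$, chosen independently of the ears, and let $G$ be a finite $R$-module. Whp every $f:V(\Gamma)\to G$ which generates $G$ and satisfies (\ref{eqhom}) outside $J\cup J'$ has type $U_G+o(1)$.
\end{proposition}

\begin{proof}
Assign every vertex to an arc of which it is an interior vertex or the head. Let $E$ consist of the chosen ears and the arcs assigned to $J'$. An arc of length $L$ is assigned at most $L$ vertices. By the last assertion of Lemma \ref{regular}, the density of this tuple of arcs with respect to a uniform tuple has $L^2$-norm $O_P(1)$. By the Cauchy--Schwarz inequality, Lemmas \ref{local} and \ref{equi} apply to $E$. In particular, whp its arcs are vertex-disjoint, so each contains exactly one vertex of $J\cup J'$.

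Let $x_i$ be the value of $f$ at the penultimate vertex of the arc $i$. If $i\in E$ has head $v\in J\cup J'$, change $x_i$ so that $\sigma_v(x)=tf(v)$. This equality then holds at every branch vertex, and $x$ is an $E$-solution. Each value of $f$ is a unit multiple of some $\sigma_v(x)$ or some $x_i$, so $x$ generates $G$.

Define $w$ by giving mass $1/N$ to $(v,t^{-1})$ for each branch vertex $v$, and mass $1/N$ to $(v,t^{-1-j})$ for the $j$-th interior vertex of each arc leaving $v$. By Lemma \ref{regular}(c), this is a weighting and the arcs in $E$ contain $o(N)$ vertices. The type of $f$ is thus $\mu_w(x)+o(1)$, and Lemma \ref{equi}(i) applies.
\end{proof}

\subsection{Proof of Theorem \ref{strong}}

Let $A$ be the adjacency matrix of $\Gamma$ and $X=A-tI$. The matrix $X^J$ is $\cF$-measurable. On $\mathcal G$, the column $c_h$ of $X$ is the basis vector of $a_h$ plus an $\cF$-measurable vector. So (H2) follows from Lemma \ref{resample} and Proposition \ref{vertex} with $J'=\emptyset$.

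For (H1), choose $0\ne y\in\ker(X\otimes\kappa)$ as a function of $\Gamma$ whenever this kernel is nonzero. Then $y$ solves (\ref{eqhom}) on the reversed digraph. Apply Lemma \ref{equi}(i) there, with $E=\emptyset$, $G=\kappa$ and $w_{v,1}=(d_v^+-1)/r$. It shows that whp $W=\{v:d_v^+\ge2,\ y_v\ne0\}$ satisfies $\sum_{v\in W}(d_v^+-1)\ge r/3$, with degrees taken in the reversed digraph. This set satisfies the hypothesis of (\ref{eqears}).

Hence at least $r/3$ of the at most $3r$ ears of $\Gamma$ have $y\ne0$ at the head, and so also at the second vertex. The probability in (H1) is at most $(8/9)^K+o(1)$, and Lemma \ref{reduce} completes the proof. $\square$

\section{The random digraph $D(n,\alpha)$}\label{Sec5}

Let $0<\alpha=\alpha_n\le1/2$ and $\gamma=n^{1/3}(n\alpha-1)$. Let $\Gamma$ be the largest strong component of $D(n,\alpha)$, with ties broken by the smallest label. Write $S$ for its vertex set, $N=|S|$, and $N+r$ for its number of edges. We first prove the following theorem and then turn to Theorem \ref{thmC}.

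\begin{theorem}\label{main2}
The adjacency matrix of $\Gamma$ is $P$-universal if and only if $\gamma\to\infty$.
\end{theorem}

\subsection{Some estimates}

{\L}uczak and Seierstad \cite{LS09} proved that $N/(\gamma^2n^{1/3})\to4$ in probability if $\gamma\to\infty$ and $\gamma=o(n^{1/3})$. Put $y=\alpha N^3$. Since $N$ is stochastically increasing in $\alpha$, it follows that $y\to\infty$ in probability if $\gamma\to\infty$, and that $y=O_P(1)$ if $\gamma$ is bounded above.

If $n\alpha=O(1)$, then $r\le C_0N$ whp for a large integer $C_0$. Indeed, the probability that some $s$ vertices span at least $C_0s$ edges is at most $\sum_{s=1}^n\big((en/s)(es\alpha/C_0)^{C_0}\big)^s=o(1)$.

Replacing $\Gamma$ by another strongly connected digraph on $S$ does not change the partition into strong components. So, given $S$ with $N\ge2$ and all edges not inside $S$, each strongly connected digraph on $S$ with $N+j$ edges has probability proportional to its \emph{mass} $\alpha^j/(N-1)!$. Let $W_j$ be the total mass of these digraphs.

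\begin{lemma}\label{mass}
\begin{enumerate}
\item[(i)] We have $W_0=1$ and $W_j\le3j(Cy)^j/j!^2$ for $1\le j\le C_0N$, where $C$ depends only on $C_0$.
\item[(ii)] Let $h\ge2$, $j=(p+1)h-1$, and let $N$ be large in terms of $h$. The digraphs counted by $W_j$ whose adjacency matrix $A$ satisfies $\dim_\kappa\ker(A-\lambda I)\ge h$ have total mass at least $y^je^{-O(h\log h)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) (Cf.\ \cite[Section 2]{Cou19}.) There are $(N-1)!$ directed cycles on $S$. For $j\ge1$, put $M=N+j$. A partition of $M$ points into $N$ blocks is determined by the $j$ pairs joining non-minimal points to the minima of their blocks. So there are at most $N!M^{2j}/j!$ surjections from $M$ points to $N$ points. By (\ref{eqnocycle}), the number of digraphs is at most $\frac{3j}{M\cdot M!}(N!M^{2j}/j!)^2$. Now use $M!\ge N!N^j$.

(ii) Take vertices $v_0,\dots,v_h$. For each $i\ge1$, add a loop at $v_i$, one arc $v_0\to v_i$ and $p$ arcs $v_i\to v_0$. Replace each vertex by a binary tree collecting its incoming arcs, followed by a \emph{central arc} and a binary tree feeding its outgoing arcs. The result is a strongly connected skeleton with $2j$ vertices and $3j$ arcs.

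Put $\ell=2(q-1)$. Give each arc except the central arc of $v_0$ a length which is a positive multiple of $\ell$ and at most $N/(6j)$. Choose the remaining length so that there are $N$ vertices. For each $i\ge1$ there is a solution over $\kappa$ with value $1$ on the central arc of $v_i$ and $0$ on the other central arcs. Indeed, $\lambda^\ell=1$, the loop returns the value $1$, and the $p$ values sent to $v_0$ sum to $0$. Thus the corank is at least $h$.

There are at least $(N/(12j\ell))^{3j-1}$ choices of lengths and $N!$ labellings, and each digraph arises at most $(3j)!$ times. This gives the bound.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Suppose that $\gamma\to\infty$. By passing to subsequences, we may assume that $n\alpha=O(1)$ or $n\alpha\to\infty$.

In the first case, Lemma \ref{mass} gives $\Prob(r<j\mid N)=O_j(1/y)$ for arbitrarily large fixed $j$, once $y$ and $N$ are large. Hence $r\to\infty$ in probability, and $r\le C_0N$ whp. Given $S$ and $r$, the digraph $\Gamma$ is uniform, so Theorem \ref{strong} applies.

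In the second case, whp at most one strong component contains a cycle. For if two do, we may name them so that the first does not reach the second. The descendants of the first and the ancestors of the second are then disjoint. Up to reversal, we obtain a set of $s\le n/2$ vertices with no outgoing edge, each of which has an in-neighbour in the set. The expected number of such sets is at most
$$\sum_{1\le s\le n/2}\binom ns(s\alpha)^s(1-\alpha)^{sn/2}\le\sum_{s\ge1}(e\,n\alpha\,e^{-n\alpha/2})^s=o(1).$$
Since $N\ge2$ whp, all diagonal blocks of $A_n-tI$ other than that of $\Gamma$ are then equal to the unit $-t$. So $\Gamma$ and $D(n,\alpha)$ give isomorphic cokernels, and Theorem \ref{main1} applies.

Conversely, suppose that $\gamma$ is bounded above along a subsequence, so that $y=O_P(1)$ there. If $y\to0$ in probability, Lemma \ref{mass}(i) shows that whp $\Gamma$ is a cycle or a single vertex. The corank at $\lambda$ is then at most $1$, contradicting (\ref{eqtail}).

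Otherwise there is $C'$ with $\Prob(1/C'\le y\le C')\ge1/C'$ along a further subsequence. On this event $N\to\infty$ and $\sum_{j\le C_0N}W_j=O(1)$. Since $r\le C_0N$ whp, Lemma \ref{mass}(ii) shows that the limit in (\ref{eqtail}) would be at least $e^{-O(h\log h)}$. This is impossible for large $h$. $\square$

\subsection{Proof of Theorem \ref{thmC}}

Let $\cD$ and $\cA$ be the sets of descendants and ancestors of $S$, so that $S=\cD\cap\cA$. Karp \cite{Kar90} proved that $|\cD|/n$ and $|\cA|/n$ tend to $1-\rho$ in probability, that $N/n$ tends to $(1-\rho)^2$, and that whp all other strong components have size $o(n)$.

We first describe the cycles outside $S$. Given $\cD$ and the edges starting in $\cD$, the remaining edges are independent, except for the condition that no strong component outside $\cD$ displaces $\Gamma$. This condition has probability $1-o(1)$, since $(n-|\cD|)\alpha\to c\rho<1$. Let $T^+$ be the set of vertices outside $\cD$ which are reachable from a cycle outside $\cD$. A first moment count of cycles with an attached path gives $|T^+|=O_P(1)$, and $O_P(1)$ edges leave $T^+$. The symmetric statements hold for the set $T^-$ of vertices outside $\cA$ which reach a cycle outside $\cA$.

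For fixed $s$, whp no connected subgraph of $D(n,\alpha)$ on at most $s$ vertices has more edges than vertices. Any path avoiding $S$ between two cycles lies in $T^+\cup T^-$. So whp the following hold.
\begin{itemize}
\item The cycles outside $S$ are disjoint, and no path avoiding $S$ joins two of them.
\item Each vertex of $T^+$ or $T^-$ is joined to its cycle by a unique path.
\item The edges from $T^+$ to $S$ and from $S$ to $T^-$ have distinct ends in $S$.
\end{itemize}
Relabelling $\Gamma$ while keeping all other edges preserves the distribution. We may therefore treat these ends as a uniform tuple of distinct vertices of $\Gamma$.

Say that a cycle has class $0$, $1$ or $2$ if it lies outside $\cA\cup\cD$, in $\cA\setminus\cD$, or in $\cD\setminus\cA$, respectively. To compute the joint factorial moments of their numbers, plant disjoint cycles on a bounded vertex set $T$. Define $\cD'$ and $\cA'$ using the digraph with $T$ deleted. A planted $\ell$-cycle receives no edge from $\cD'$ with limiting probability $e^{-c(1-\rho)\ell}=\rho^\ell$, and sends no edge to $\cA'$ with the same limiting probability. These events are conditionally independent, as they concern disjoint sets of edges.

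They also determine whp whether each planted cycle lies in $\cD$ and in $\cA$. An exception requires a path between two planted cycles which avoids $\cD'$ or avoids $\cA'$, and the expected number of such paths is $O(1/n)$ because $c\rho<1$. Hence the numbers of $\ell$-cycles in the three classes converge to independent Poisson variables with means
$$\frac{c^\ell}{\ell}\rho^{2\ell},\qquad\frac{c^\ell}{\ell}\rho^\ell(1-\rho^\ell),\qquad\frac{c^\ell}{\ell}\rho^\ell(1-\rho^\ell).$$
Long cycles are negligible since $|T^\pm|=O_P(1)$.

Keep $S$ and one vertex from each cycle outside $S$. The other vertices induce an acyclic digraph, so their block of $A_n-tI$ is invertible. In its Schur complement, a path with $j$ eliminated interior vertices contributes $t^{-j}$. In particular, an $\ell$-cycle gives the diagonal entry $t^{1-\ell}-t$. After scaling by units, the Schur complement is
\begin{equation}\label{eqschur}
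D_0\oplus\begin{pmatrix}D_1&U&O\\O&X&V\\O&O&D_2\end{pmatrix}.
\end{equation}
Here $X$ is the block of $\Gamma$, and $D_i$ has an entry $t^\ell-1$ for each $\ell$-cycle of class $i$. Every row of $U$ and every column of $V$ is nonzero. Their nonzero entries are $O_P(1)$ units, placed at distinct uniform vertices of $\Gamma$.

Condition on $S$, $r$, the matrices $D_i$, and the nonzero entries of each row of $U$ and each column of $V$, but not on their positions. We know that $r\to\infty$ and $r=O(N)$ in probability. Choose $K$ ears, $J$ and $\cF$ as in Section \ref{Sec4}. Let $J'$ be the set of nonzero columns of $U$, which is disjoint from $J$ whp. By Lemma \ref{reduce} and the proof of Theorem \ref{strong}, we may assume that $X^J$ is split injective, at a cost tending to $0$ as $n\to\infty$ and then $K\to\infty$. If $D_1$ has size $a$, then
$$G:=\cok\begin{pmatrix}U^J\\X^J\end{pmatrix}\cong R^a\oplus R^K,$$
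where the generators attached to $D_1$ are the standard basis of $R^a$. Fix such an isomorphism as a function of $U$ and $\cF$.

Let $f:S\to G$ be given by the remaining generators. It satisfies (\ref{eqhom}) on $\Gamma$ outside $J\cup J'$. It also generates $G$, because the relations indexed by $J'$ express the basis of $R^a$ in terms of $f$. By Proposition \ref{vertex}, its type is $U_G+o(1)$ whp. By Lemma \ref{resample} and the uniform positions in $V$, the images in $G$ of the $K$ deleted columns and of the columns of $V$ are therefore asymptotically independent and uniform.

Thus the distance between the law of the cokernel of (\ref{eqschur}) and the law of (\ref{eqlimit}) tends to $0$ when we take $\limsup_n$ and then let $K\to\infty$. As in Lemma \ref{reduce}, both sequences converge, and their limits agree.

For $P=t-1$, the module (\ref{eqlimit}) vanishes exactly when $D_0,D_1,D_2$ are empty and $Z_K$ is invertible. The last formula of the theorem follows from
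$$\exp\Big(-\sum_{\ell\ge1}\frac{2(c\rho)^\ell-(c\rho^2)^\ell}{\ell}\Big)=\frac{(1-c\rho)^2}{1-c\rho^2}.\qquad\square$$

\end{document}
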